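\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{propdef}[thm]{Proposition--Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\db}{\bar{\partial}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{Hodge--Gaussian maps via polars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $L$ be a line bundle on a smooth projective curve $C$.
Colombo, Pirola and Tortora proved that the Hodge--Gaussian map
$$\rho:I_2(L)\rightarrow\Sym^2H^0(L\otimes K_C)$$
lifts the second Wahl map. We prove this in a few lines, without meromorphic
differentials. The polar of a quadric $Q\in I_2(L)$ at a point $x$ vanishes at
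$x$, so its product with the Schiffer variation at $x$ has an explicit
$\db$--primitive, and the derivative of that primitive is half the Wahl map.
We also give the construction of $\rho$ on compact K\"ahler manifolds, its
relation with the second fundamental form, and the extension to vector bundles.
\end{abstract}

\section*{Introduction}

That the second Wahl map of a canonical curve can be recovered from a second
fundamental form of the moduli space was announced by Green and Griffiths (see
\cite{G}), and Karpishpan \cite{K} raised the corresponding question for
variations of Hodge structure. Colombo, Pirola and Tortora \cite{CPT} settled
the matter. They attached \emph{Hodge--Gaussian maps} $\rho$ to any line bundle
on a compact K\"ahler manifold and, for the canonical bundle, identified $\rho$
with a second fundamental form. Their main theorem \cite[Theorem 3.1]{CPT} then
says that, for every line bundle $L$ on a curve $C$, the composition
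$$I_2(L)\xrightarrow{\ \rho\ }\Sym^2H^0(L\otimes K_C)
\xrightarrow{\ \m\ }H^0(L^2\otimes K_C^2)$$
is the second Wahl map $\mu_2$, up to a nonzero constant. Here $\m$ is
multiplication and $I_2(L)=\ker(\Sym^2H^0(L)\to H^0(L^2))$.

Their proof takes the Schiffer variation $\xi_x$ at a point $x$, determines the
section $\rho_Q(\xi_x)$ on the whole curve, and then evaluates it at $x$. This
requires four steps:
\begin{enumerate}
\item[(a)] to each element of a basis of $H^0(L)$ one attaches a meromorphic
differential with a pole at $x$;
\item[(b)] by analytic continuation, one expresses $\rho_Q(\xi_x)$ through these
differentials;
\item[(c)] using Riemann--Roch and the cohomology of $C-\{x\}$, one shows that
they are proportional;
\item[(d)] one expands the result in a Laurent series.
\end{enumerate}
The later proofs for $L=K_C$ in \cite[\S2]{CFG} and \cite[\S\S2--3]{F} follow
the same route, as does the computation with twisted coefficients in
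\cite[\S2]{BCFG}.

The purpose of this note is to show that these steps disappear if one evaluates
at $x$ \emph{first}. The idea is as follows. For a $(0,1)$--form
$\alpha=\gamma+\db h$ with $\gamma$ harmonic, put $\T\alpha=\partial h$. If
$Q=\sum a_{ij}\lambda_i\otimes\lambda_j$, then by definition
$\rho_Q[\theta]=\sum a_{ij}\lambda_i\T(\theta\lambda_j)$. As $\T$ is linear, the
value of this section at $x$ involves just one section of $L$, the \emph{polar}
$Q_x=\sum a_{ij}\lambda_i(x)\lambda_j$. In a coordinate $z$ centred at $x$, the
polar is a function $u(z)$ with a double zero, and $u''(0)=\mu_2(Q)(x)$. The
Schiffer variation is represented by $\db b/z$, with $b$ a bump function. Since
$bu/z$ is smooth,
$$\m(\rho(Q))(x)=\T\Bigl(\frac{\db b}{z}\,u\Bigr)(x)
=\T\db\Bigl(\frac{bu}{z}\Bigr)(x)
=\partial\Bigl(\frac{bu}{z}\Bigr)(x)=\tfrac12\,\mu_2(Q)(x).$$
This is the entire computation.

The closest earlier idea known to me is due to Colombo, Frediani and Pirola
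\cite[\S\S3--4]{CFP}. They too use the vanishing of the harmonic part of a
product that has an explicit smooth primitive. From it they derive, by repeated
integration by parts, a residue formula for the second fundamental form of the
Torelli map. That formula could be specialized to Schiffer variations, although
in \cite{CFP} the lifting theorem is quoted from \cite{CPT}. The step added here
is to pass to the polar before applying Hodge theory, which leaves a single
derivative to compute. The double vanishing of $Q$ along the diagonal of
$C\times C$ is standard \cite{W}. The operator $\T$ is an analogue of the
Beurling transform, and up to sign it is used in deformation theory by Liu and
Zhu \cite{LZ}, among others. The longer route has a benefit of its own, a formula
for $\rho(Q)$ off the diagonal (see \cite{CFG}), which we neither need nor
reprove.

No result of \cite{CPT} is assumed below. Section 1 constructs $\rho$ in any
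dimension. One commutation relation for $\T$ replaces the principle of two types
and the separate checks on closedness and representatives. Section 2 relates
$\rho$ to the second fundamental form. There the argument is essentially that of
\cite{CPT}, rewritten with $\T$, and it is not needed for the lifting theorem.
Section 3 proves the lifting theorem. Section 4 treats pairs of vector bundles and
harmonic bundles.

\section{The construction}

Throughout, $X$ denotes a compact K\"ahler manifold of dimension $n$. From Hodge
theory we use the following (see \cite[Ch.~0, \S\S6--7]{GH}).

\begin{thm}\label{hodge}
The Green operator $G$ preserves types and kills harmonic forms. Every smooth form
$\alpha$ on $X$ satisfies
$$\alpha=H\alpha+\db\,\db^*G\alpha+\db^*G\,\db\alpha,$$
where $H\alpha$ is harmonic. Harmonic forms are $\partial$--closed and
$\db$--closed.
\end{thm}

Define the $\mathbb C$--linear operator
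$$\T:=\partial\,\db^*G:A^{p,q}(X)\rightarrow A^{p+1,q-1}(X).$$
Applying $\partial$ to the decomposition above gives
\begin{equation}\label{comm}
\T\db-\db\T=\partial .
\end{equation}
Since $\T$ vanishes on $A^{p,0}(X)$, we have in particular
\begin{equation}\label{switch}
\T\db h=\partial h\qquad\text{for } h\in A^{p,0}(X).
\end{equation}

Let $L$ be a line bundle on $X$ and $\lambda_1,\dots,\lambda_r$ a basis of
$H^0(L)$. For a string of indices $J=(j_1,\dots,j_k)$, write $|J|=k$,
$\lambda_J=\lambda_{j_1}\cdots\lambda_{j_k}$ and
$\lambda_{\otimes J}=\lambda_{j_1}\otimes\dots\otimes\lambda_{j_k}$. Let $I_k(L)$
be the kernel of $\m:\Sym^kH^0(L)\to H^0(L^k)$. Its elements are the tensors
$P=\sum a_J\lambda_{\otimes J}$ with symmetric coefficients and
$\sum a_J\lambda_J=0$.

Fix $0<m\leq k$. The \emph{polar} of $P$ at $x\in X$ is
$$P_x:=\sum_{|I|=k-m,\ |J|=m}a_{IJ}\,\lambda_I(x)\,\lambda_J
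\ \in\ L_x^{k-m}\otimes H^0(L^m).$$
Once a generator of the fibre $L_x$ is chosen, $P_x$ is a global section of $L^m$.

\begin{lm}\label{polar}
If $P\in I_k(L)$, then $P_x$ and its first derivatives vanish at $x$.
\end{lm}

\begin{proof}
Write $\lambda_i=\phi_i\ell$ in a local frame $\ell$. The function
$f=\sum a_{IJ}\phi_I\phi_J$ is identically zero. At $x$, the function
$\sum a_{IJ}\phi_I(x)\phi_J$ has value $f(x)$ and, by the symmetry of the
coefficients, differential $\frac mk\,df(x)$.
\end{proof}

For any form $\theta\in A^{p,q}(L^{-m})$, set
$$\sigma_P(\theta):=\sum a_{IJ}\,\lambda_I\,\T(\theta\lambda_J)
\ \in\ A^{p+1,q-1}(L^{k-m}).$$
By the linearity of $\T$,
\begin{equation}\label{value}
\sigma_P(\theta)(x)=\T(\theta P_x)(x).
\end{equation}
In particular $\sigma_P$, like $P_x$, does not depend on the basis.

\begin{propdef}\label{def}
For $P\in I_k(L)$, the operator $\sigma_P$ commutes with $\db$. The
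\emph{Hodge--Gaussian map} is the induced linear map
$$\rho:I_k(L)\rightarrow
\Hom\bigl(H^{p,q}(L^{-m}),H^{p+1,q-1}(L^{k-m})\bigr),\qquad
\rho_P[\theta]=[\sigma_P(\theta)].$$
\end{propdef}

\begin{proof}
By (\ref{comm}), $\sigma_P(\db\theta)-\db\sigma_P(\theta)
=\sum a_{IJ}\lambda_I\,\partial(\theta\lambda_J)$. The value of this form at $x$
is $\partial(\theta P_x)(x)$, which is zero by Lemma \ref{polar}.
\end{proof}

\begin{remark}\label{same}
(i) This is the map of \cite{CPT}. There one takes a $\db$--closed $\theta$,
chooses decompositions $\theta\lambda_J=\gamma_J+\db h_J$ with $\gamma_J$
harmonic, and forms $\sum a_{IJ}\lambda_I\partial h_J$. By (\ref{comm}),
$\T(\theta\lambda_J)=\T\db h_J=\partial h_J+\db\T h_J$. So, for any choice of the
$h_J$, that form differs from $\sigma_P(\theta)$ by the exact form
$\db\bigl(\sum a_{IJ}\lambda_I\T h_J\bigr)$.

(ii) When $q=1$, the class $\rho_P[\theta]$ is the holomorphic form
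$\sigma_P(\theta)$ itself, and (\ref{value}) computes its values.
\end{remark}

\section{The second fundamental form}

Consider a proper holomorphic submersion $\psi:\mathcal X\to B$ with K\"ahler
fibres, and let $X$ be the fibre over $b_0$. The Hodge bundle
$\psi_*K_{\mathcal X|B}$ carries the connection $\nabla$ given by the
Gauss--Manin connection followed by projection on $H^{n,0}$. Let $\widetilde P$
be a local holomorphic section of the kernel of
$$\m:\Sym^k\psi_*K_{\mathcal X|B}\rightarrow\psi_*K^k_{\mathcal X|B},$$
with value $P\in I_k(K_X)$ at $b_0$. The second fundamental form of this kernel,
in the direction $v\in T_{B,b_0}$, is
$$\II_v(P):=\m(\nabla_v\widetilde P)\in H^0(K_X^k)=H^{n,0}(K_X^{k-1}).$$
Let $\kappa:T_{B,b_0}\to H^1(T_X)$ be the Kodaira--Spencer map. We identify
$H^1(T_X)$ with $H^{n-1,1}(K_X^{-1})$ by contraction: for
$\theta=\sum\theta_a\otimes\partial/\partial z_a$ and an $(n,0)$--form $\omega$,
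we set $\theta\omega=\sum\theta_a\wedge\iota_{\partial/\partial z_a}\omega$.

\begin{thm}[{\cite[Theorem 2.1]{CPT}}]\label{sff}
$\II_v(P)=-k\,\rho_P(\kappa(v))$.
\end{thm}

\begin{proof}
We may take $B$ to be a disc and $v=\partial/\partial t$. Lift $v$ to a smooth
vector field $Y$ of type $(1,0)$ on $\mathcal X$, locally
$Y=\partial/\partial t+\sum y_a\,\partial/\partial z_a$. Then $\kappa(v)$ is the
class of $\theta=\db Y|_X$. By the Cartan--Lie formula \cite[\S9.2]{V}, the
Gauss--Manin derivative of a smooth family $\omega$ of closed forms on the fibres
is the class of the closed form $\mathcal L_Y\omega|_X$. The extension of
$\omega$ to $\mathcal X$ is immaterial, because
$\mathcal L_Ydt=\mathcal L_Yd\bar t=0$.

Let $\omega$ be a section of the Hodge bundle, locally $\omega=f\,dz$ with
$dz=dz_1\wedge\dots\wedge dz_n$. Put $\delta=\sum\partial y_a/\partial z_a$. From
$\mathcal L_Ydz_a=dy_a$ we get
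$$\mathcal L_Y\omega|_X=(Yf+\delta f)\,dz+\theta\omega .$$
By Theorem \ref{hodge}, $\theta\omega=\gamma+\db h=\gamma+dh-\T(\theta\omega)$,
with $\gamma$ harmonic of type $(n-1,1)$ and $h=\db^*G(\theta\omega)$. Subtracting
$\gamma+dh$ from $\mathcal L_Y\omega|_X$ leaves a closed $(n,0)$--form, which is
therefore $\nabla_v\omega$:
$$\nabla_v\omega=(Yf+\delta f)\,dz-\T(\theta\omega).$$
Now write $\widetilde P=\sum a_J(t)\,\omega_{\otimes J}$ in a frame
$\omega_j=f_j\,dz$ of the Hodge bundle. The Leibniz rule gives
$$\m(\nabla_v\widetilde P)
=(Y+k\delta)\Bigl(\sum a_Jf_J\Bigr)\,dz^{k}-k\,\sigma_P(\theta),$$
and $\sum a_Jf_J$ is identically zero.
\end{proof}

\section{Curves}

In this section $C$ is a smooth projective curve of any genus, and $L$ is any line
bundle on $C$. Given $x\in C$, choose a coordinate $z$ centred at $x$ and a
holomorphic frame $\ell$ of $L$, both defined on a disc $U$. We use $\ell$ and $dz$
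to regard the values of sections at $x$ as numbers.

\medskip\noindent{\em The Wahl map}\medskip

\noindent Let $Q=\sum a_{ij}\lambda_i\otimes\lambda_j\in I_2(L)$, with
$\lambda_i=\phi_i\ell$ on $U$. The second Wahl map
$\mu_2:I_2(L)\to H^0(L^2\otimes K_C^2)$ is given locally by
$\mu_2(Q)=\sum a_{ij}\phi_i\phi_j''\,\ell^2dz^2$. On $U$ the polar of $Q$ (with
$m=1$) is $Q_x=u\ell$, where $u(z)=\sum a_{ij}\phi_i(0)\phi_j(z)$. By Lemma
\ref{polar},
\begin{equation}\label{taylor}
u(z)=\tfrac12\,\mu_2(Q)(x)\,z^2+O(z^3).
\end{equation}

\medskip\noindent{\em Schiffer variations}\medskip

\noindent We normalize Serre duality between $H^1(L^{-1})$ and
$H^0(L\otimes K_C)$ by
$\langle[\theta],\omega\rangle=\frac1{2\pi i}\int_C\omega\wedge\theta$. Let $b$ be
a smooth function with compact support in $U$, equal to $1$ near $x$. The Schiffer
variation $\xi_x\in H^1(L^{-1})$ is the class of the smooth form
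$$\theta_x=\frac{\db b}{z}\,\ell^{-1}.$$
It is dual to evaluation at $x$. Indeed, if $\omega=f\ell\,dz$ on $U$, then
$\omega\wedge\theta_x=-d(bf\,dz/z)$ away from $x$, so the theorems of Stokes and
Cauchy give
\begin{equation}\label{cauchy}
\langle\xi_x,\omega\rangle
=\frac1{2\pi i}\oint_{|z|=\varepsilon}\frac{f\,dz}{z}=\omega(x).
\end{equation}

\medskip\noindent{\em The lifting theorem}\medskip

\noindent By duality, the map $\rho_Q:H^1(L^{-1})\to H^0(L\otimes K_C)$
corresponds to a tensor
$\rho(Q)=\sum\omega_s\otimes\omega'_s\in H^0(L\otimes K_C)^{\otimes2}$, through
$\rho_Q(\xi)=\sum\langle\xi,\omega_s\rangle\,\omega'_s$.

\begin{thm}[{\cite[Theorem 3.1]{CPT}}]\label{main}
The tensor $\rho(Q)$ is symmetric for every $Q\in I_2(L)$, and
$\m\circ\rho=\frac12\mu_2$. Thus we have a commutative diagram
$$\begin{CD}
I_2(L) @>{\rho}>> \Sym^2H^0(L\otimes K_C)\\
@V{\frac12\mu_2}VV @VV{\m}V\\
H^0(L^2\otimes K_C^2) @= H^0(L^2\otimes K_C^2).
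\end{CD}$$
\end{thm}

\begin{proof}
Fix $x\in C$. By (\ref{cauchy}) and (\ref{value}),
$$\m(\rho(Q))(x)=\sum\omega_s(x)\,\omega'_s(x)=\rho_Q(\xi_x)(x)
=\T(\theta_xQ_x)(x).$$
Since $u(0)=0$, the function $bu/z$, extended by zero, is smooth on $C$, and
$\theta_xQ_x=\db(bu/z)$. Hence, by (\ref{switch}) and (\ref{taylor}),
$$\T(\theta_xQ_x)(x)=\partial(bu/z)(x)=\tfrac12\,\mu_2(Q)(x).$$

The symmetry comes from Stokes' theorem, as in \cite{CPT}. Take $(0,1)$--forms
$\alpha=\gamma+\db h$ and $\alpha'=\gamma'+\db h'$, with $\gamma,\gamma'$
harmonic. Then
$$\T\alpha\wedge\alpha'-\T\alpha'\wedge\alpha
=\partial h\wedge\alpha'-\partial h'\wedge\alpha
=d\,(h\gamma'-h'\gamma+h\,dh'),$$
so $\int_C\T\alpha\wedge\alpha'$ is symmetric in $\alpha,\alpha'$. As
$a_{ij}=a_{ji}$, the pairing
$$\langle[\theta'],\rho_Q[\theta]\rangle
=\frac1{2\pi i}\sum a_{ij}\int_C\T(\theta\lambda_j)\wedge\theta'\lambda_i$$
is symmetric in $\theta,\theta'$.
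\end{proof}

\begin{remark}
(i) Take $L=K_C$ and the universal deformation of a non-hyperelliptic curve $C$ of
genus at least $3$. Then $\kappa$ is an isomorphism, $I_2(K_C)$ is the conormal
space of the period map, and $\II$ is its second fundamental form. Theorems
\ref{sff} and \ref{main} give $\m\circ\II=-\mu_2$.

(ii) The proof of $\m\circ\rho=\frac12\mu_2$ uses only that $\T$ is a linear
operator of bidegree $(1,-1)$ satisfying (\ref{comm}). This explains why
$\m\circ\rho$ is algebraic although $\rho$ is defined through harmonic forms.
\end{remark}

\section{Generalizations}

\noindent{\em Pairs of vector bundles, with harmonic coefficients}\medskip

\noindent The two extensions of $\rho$ in \cite[Theorems 4.1 and 4.4]{CPT} can be
treated at once. For holomorphic vector bundles $E,F$ on $X$, let $R_2(E,F)$ be
the space of tensors
$$P=\sum a_{ij}\lambda_i\otimes\nu_j\in H^0(E)\otimes H^0(F)$$
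that vanish to second order along the diagonal, as sections of $E\boxtimes F$ on
$X\times X$. It contains $I_2(L)$ when $E=F=L$. The polar
$P_x=\sum a_{ij}\lambda_i\otimes\nu_j(x)\in H^0(E)\otimes F_x$ is the restriction
of $P$ to $X\times\{x\}$, so it vanishes to second order at $x$.

Let $V$ be a harmonic bundle, with Higgs field $\varphi$ and flat connection
$D'+D''$, where $D''=\db+\varphi$. By \cite[\S\S1--2]{Si}, the first order
operators $D'$ and $D''$ anticommute, and Theorem \ref{hodge} holds for
$V$--valued forms with $D',D''$ in place of $\partial,\db$ and degrees in place of
types. Hence $\T_V:=D'D''^*G$ satisfies
\begin{equation}\label{commV}
\T_VD''-D''\T_V=D'.
\end{equation}
The operator $D''$ also acts on forms with values in $V\otimes E^*$ or
$V\otimes F$. We write $H^\bullet_{\rm Dol}$ for its cohomology.

\begin{thm}
For $P\in R_2(E,F)$, the operator
$\sigma_P(\theta)=\sum a_{ij}\T_V(\theta\lambda_i)\otimes\nu_j$ commutes with
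$D''$. It therefore induces a map, linear in $P$,
$$\rho_P:H^\bullet_{\rm Dol}(V\otimes E^*)\rightarrow
H^\bullet_{\rm Dol}(V\otimes F).$$
If $D''\theta=0$ and $\theta\lambda_i=\gamma_i+D''h_i$ with $\gamma_i$ harmonic,
then $\rho_P[\theta]$ is the class of $\sum a_{ij}D'h_i\otimes\nu_j$.
\end{thm}

\begin{proof}
By (\ref{commV}), the value of $\sigma_P(D''\theta)-D''\sigma_P(\theta)$ at $x$ is
$D'(\theta P_x)(x)=0$. The last assertion follows from
$\T_V(\theta\lambda_i)=D'h_i+D''\T_Vh_i$.
\end{proof}

\medskip\noindent{\em The twisted lifting theorem}\medskip

\noindent Suppose now that $X=C$ is a curve and that $V$ is flat unitary, so that
$\varphi=0$. Then $\rho_P$ sends $H^1(V\otimes E^*)$ to
$H^0(V\otimes F\otimes K_C)$, and it corresponds to a tensor
$$\rho(P)\in H^0(V^*\otimes E\otimes K_C)\otimes H^0(V\otimes F\otimes K_C).$$
The Wahl map sends $P$ to the section $\mu_2(P)$ of $E\otimes F\otimes K_C^2$
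whose value at $x$ is the second derivative of $P_x$ at $x$.

\begin{thm}
In $H^0(V^*\otimes V\otimes E\otimes F\otimes K_C^2)$ one has
$$\m(\rho(P))=\tfrac12\,\mathrm{id}_V\otimes\mu_2(P).$$
\end{thm}

\begin{proof}
Take $x,U,z,b$ as in Section 3, and let $w$ and $e$ be holomorphic sections of $V$
and $E^*$ on $U$. As in (\ref{cauchy}), the form $\theta=(\db b/z)\,w\otimes e$
represents evaluation at $x$ followed by contraction with $w(x)\otimes e(x)$. So
the contraction of $\m(\rho(P))(x)$ with $w(x)\otimes e(x)$ is
$\T_V(\theta P_x)(x)$.

The $F_x$--valued function $u=e(P_x)$ vanishes to second order at $x$, and
$\theta P_x=\db(w\otimes bu/z)$. By (\ref{commV}) in degree zero,
$$\T_V(\theta P_x)(x)=D'(w\otimes bu/z)(x)=\tfrac12\,w(x)\otimes u''(0).$$
The term containing $D'w$ drops out because $u/z$ vanishes at $x$. Finally,
$u''(0)=e(\mu_2(P))(x)$, and $w(x)$, $e(x)$ are arbitrary.
\end{proof}

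Taking $E=F=L$, and for $V$ a line bundle of degree zero with its flat metric, we
obtain \cite[Theorem 4.5]{CPT}.

\end{document}
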